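\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Lt}{\mathrm{L}^{2}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\Cn}{\mathrm{C}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^{\infty}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Logarithmic stabilization of Maxwell's equations]{Logarithmic stabilization of anisotropic Maxwell's equations via boundary feedback, and the optimal exponent}
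\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Maxwell's equations with anisotropic Lipschitz coefficients on a bounded Lipschitz domain. An impedance feedback acts on an arbitrarily small part of the boundary, and the rest is a perfect conductor. Skrepek and Waurick proved that this system is semi-uniformly stable, with an unspecified rate. In the same setting we obtain the rate $(\log t)^{-1/p}$ for some $p\geq 2$, and we show that $p=2$ is admissible on $\Cn^1$ domains. The exponent $1/2$ is optimal: every domain carries a $\Cn^1$ medium for which no larger exponent is possible. In particular, the rate $(\log t)^{-1}$ known from the wave equation fails for anisotropic Maxwell's equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^3$ be a bounded, connected, strongly Lipschitz domain with outer normal $\nu$. Let $\Gamma_1\subseteq\partial\Omega$ be non-empty and relatively open, such that $(\Omega,\Gamma_1)$ is a strongly Lipschitz pair, and put $\Gamma_0=\partial\Omega\setminus\overline{\Gamma_1}$. We consider the closed-loop system
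\begin{equation}\label{eq:maxwell}
\begin{aligned}
\epsilon\,\partial_tE&=\curl H,\qquad \mu\,\partial_tH=-\curl E &&\text{in }\Omega,\\
\pi_\tau E&=0&&\text{on }\Gamma_0,\\
\pi_\tau E+k\gamma_\tau H&=0&&\text{on }\Gamma_1,\\
(E,H)(0)&=(E_0,H_0),
\end{aligned}
\end{equation}
where $\gamma_\tau H=\nu\times H$ and $\pi_\tau E=(\nu\times E)\times\nu$. The coefficients $\epsilon,\mu$ are Lipschitz functions with values in the real symmetric matrices. The feedback $k$ is a measurable self-adjoint matrix function acting on tangential fields. We assume $c^{-1}\leq\epsilon,\mu,k\leq c$ for some $c\geq1$.

This is the setting of Skrepek and Waurick \cite{SW}. They show that classical solutions tend to an equilibrium at a rate $f(t)\to0$ that is uniform with respect to the graph norm of the data. Their argument rests on compactness and gives no information on $f$. Our aim is to quantify $f$. The following results are related to this question.

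\begin{itemize}
\item Exponential decay under boundary feedback requires geometric hypotheses, such as star-shapedness or the geometric control condition; see \cite{Ph,ELN,PS} and the overview in \cite{SW}.
\item For the scalar wave equation on a smooth domain, damping on any open part of the boundary gives the rate $(\log t)^{-1}$; see \cite{LR,Fu}. Logarithmic decay for first order systems with interior damping is derived in \cite{ET} from Carleman estimates up to the boundary, under a Lopatinskii-type condition.
\item For anisotropic Maxwell's equations with localized conductivity, \cite{NS,Wa} establish strong or semi-uniform stability. A polynomial rate is found in \cite{NS} for $\epsilon=\mu=1$ on a cube damped on a strip. Damping on an interface is treated in \cite{DNS}.
\item At a fixed frequency, interior Carleman and three-ball inequalities for the anisotropic system are proved in \cite{EY,NW}.
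\end{itemize}

We know of no earlier decay rate for \eqref{eq:maxwell} in the generality of \cite{SW}. The generator $A_0$ of \eqref{eq:maxwell} is recalled in Section~\ref{sec:split}. Its domain contains all initial values admitted in \cite[Thm.~1.1]{SW}. Our main result is the following.

\begin{theorem}\label{th:main}
There are $p\geq2$, depending only on $\Omega$, $\Gamma_1$ and $c$, and $C>0$ with the following property. For every $(E_0,H_0)\in\dom A_0$ there is an equilibrium $(E_{\mathrm e},H_{\mathrm e})$ such that the solution of \eqref{eq:maxwell} satisfies, for all $t\geq0$,
\[
\norm{(E,H)(t)-(E_{\mathrm e},H_{\mathrm e})}_{\Lt(\Omega)}
\leq\frac{C}{(\log(2+t))^{1/p}}\,\norm{(\curl E_0,\curl H_0)}_{\Lt(\Omega)}.
\]
If there is a bounded connected $\Cn^1$ domain $G\supseteq\Omega$ with $\Gamma_0\subseteq\partial G$, then one can take $p=2$.
\end{theorem}

The exponent $1/2$ cannot be increased, whatever the domain and the feedback.

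\begin{theorem}\label{th:sharp}
Let $\Omega$, $\Gamma_1$ and $k$ be as above. There are real symmetric, positive definite $\epsilon,\mu\in\Cn^1(\overline\Omega)^{3\times3}$, equal to the identity near $\partial\Omega$, and an initial value in $\dom A_0$ with equilibrium $0$, such that
\[
\limsup_{t\to\infty}\ (\log t)^{1/2}(\log\log t)^{6}\,\norm{(E,H)(t)}_{\Lt(\Omega)}=\infty .
\]
\end{theorem}

\begin{remark}
The case $p=2$ covers every $\Cn^1$ domain with any admissible splitting of the boundary, every Lipschitz domain with $\Gamma_0=\emptyset$, and a cube with one conducting face. In these situations the two theorems determine the best exponent for the class of Lipschitz media. In the other cases, such as a cube damped on only one face, we obtain a logarithmic rate but do not determine the best $p$.
\end{remark}

\begin{remark}
The charges $\Div\epsilon E$ and $\Div\mu H$, and the normal trace of $\mu H$ on $\Gamma_0$, are conserved and belong to the equilibrium. We therefore need no assumption on them.
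\end{remark}

Theorem~\ref{th:main} follows from a resolvent bound $\exp(C|\omega|^p)$ at frequency $\omega$. We use no Carleman estimate up to the boundary. Instead we remove a boundary layer whose width is a small fraction $\delta$ of the wavelength. The electric field cannot concentrate in that layer, and the magnetic field enters the estimate only with the factor $\delta$. So no regularity theory for the mixed boundary conditions is needed.

For Theorem~\ref{th:sharp} we construct quasimodes with error $\exp(-\omega^{2-o(1)})$. They are glued from evanescent waves, following the method of Pli\'s, Miller and Meshkov \cite{Pl,Mi,Me}; see \cite{KLP} for a recent version on a cylinder. For a scalar equation, such gluing with uniformly Lipschitz coefficients raises the decay rate only by a bounded factor over a bounded distance. In a biaxial medium, however, two evanescent waves coalesce along certain lines of wave vectors, a fact known in optics \cite{Na}. Working near such a line, we raise the decay rate from $\omega$ to almost $\omega^2$.

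Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:split} removes the equilibria. We prove Theorem~\ref{th:main} in Section~\ref{sec:log} and Theorem~\ref{th:sharp} in Section~\ref{sec:sharp}. The Carleman estimate and the boundary layer estimate are proved in the appendices.

\section{Preliminary}\label{sec:prelim}

We write $\norm{\cdot}$ for the $\Lt$ norm on the domain of a function, and $\norm{\cdot}_M$ for the $\Lt$ norm on a set $M$. A tilde denotes extension by zero to $\R^3$, and
\[
\Omega_\ell=\{x\in\Omega\mid\dist(x,\partial\Omega)<\ell\}.
\]
We extend $\epsilon$ and $\mu$ to Lipschitz symmetric matrix functions on $\R^3$ with the same bounds $c^{-1}$ and $c$. Constants $C$ may change from line to line.

Let $\Gamma\in\{\Gamma_1,\partial\Omega\}$. The space $\hat\Hs_\Gamma(\curl,\Omega)$ consists of those $v\in\Hs(\curl,\Omega)$ for which there is a tangential field $\gamma_\tau v\in\Lt(\Gamma)$ with
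\begin{equation}\label{eq:green}
\int_\Omega(\curl v\cdot\phi-v\cdot\curl\phi)=\int_\Gamma\gamma_\tau v\cdot\phi\,\mathrm dS
\end{equation}
for all $\phi\in\Cc(\R^3)^3$ that vanish near $\partial\Omega\setminus\Gamma$. We put $\pi_\tau v=\gamma_\tau v\times\nu$. If $\chi\in\Cc(\R^3)$ vanishes near $\partial\Omega\setminus\Gamma$, then \eqref{eq:green} gives
\begin{equation}\label{eq:ext}
\curl(\chi\tilde v)=\chi\,\widetilde{\curl v}+\nabla\chi\times\tilde v-\chi\gamma_\tau v\,\mathrm dS\qquad\text{in }\Hs^{-1}(\R^3).
\end{equation}

We use the following special case of \cite[Thm.~1.5]{BD}.

\begin{theorem}[Batty--Duyckaerts]\label{th:BD}
Let $A$ generate a bounded strongly continuous semigroup $T$ and have no spectrum on $\iu\R$. If $\norm{(\iu\omega-A)^{-1}}\leq C\exp(C|\omega|^p)$ for some $p>0$ and all $\omega\in\R$, then $\norm{T(t)A^{-1}}\leq C'(\log(2+t))^{-1/p}$ for all $t\geq0$.
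\end{theorem}

\section{Splitting off the equilibria}\label{sec:split}

Let $X=\Lt(\Omega)^6$ with the energy norm $\norm{(E,H)}_X^2=\langle\epsilon E,E\rangle+\langle\mu H,H\rangle$. We define
\[
A_0(E,H)=(\epsilon^{-1}\curl H,-\mu^{-1}\curl E)
\]
for those $(E,H)\in\hat\Hs_{\partial\Omega}(\curl,\Omega)\times\hat\Hs_{\Gamma_1}(\curl,\Omega)$ that satisfy the boundary conditions in \eqref{eq:maxwell}. The next theorem collects what we take from \cite[Secs.~3, 4, App.~B]{SW}, where it is written in the variables $(\epsilon E,\mu H)$.

\begin{theorem}[\cite{SW}]
The operator $A_0$ generates a contraction semigroup on $X$, and for $(E,H)\in\dom A_0$ we have
\begin{equation}\label{eq:diss}
\langle\curl H,E\rangle-\langle H,\curl E\rangle=-\norm{k^{1/2}\gamma_\tau H}_{\Gamma_1}^2 .
\end{equation}
There is a closed invariant subspace $X_1\supseteq\ran A_0$ such that the part $A$ of $A_0$ in $X_1$ has no spectrum on $\iu\R$.
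\end{theorem}

Since $A$ is onto, $X_1=\ran A_0$. A generator of contractions on a Hilbert space has the same kernel as its adjoint, so
\[
X=\ker A_0\oplus X_1
\]
is an orthogonal sum. Let $\Pi$ be the orthogonal projection onto $\ker A_0$, and let $T$ be the semigroup generated by $A$. The equilibrium belonging to an initial value $u_0$ is $\Pi u_0$. Every $(E,H)\in X_1$ satisfies $\Div\epsilon E=\Div\mu H=0$ in $\Omega$.

Now let $\omega\in\R$ with $|\omega|\geq1$, let $u=(E,H)\in\dom A$, and put
\begin{equation}\label{eq:setting}
f=(f_1,f_2)=(\iu\omega-A)u,\qquad \D=\norm f+(\norm f\norm u)^{1/2}.
\end{equation}
Thus
\begin{equation}\label{eq:res}
\curl H=\epsilon(\iu\omega E-f_1),\qquad \curl E=-\mu(\iu\omega H-f_2).
\end{equation}

\begin{lemma}\label{le:energy}
We have $\norm{\gamma_\tau E}_{\partial\Omega}+\norm{\gamma_\tau H}_{\Gamma_1}\leq C\D$ and $\norm u\leq C(\norm E+\D)$.
\end{lemma}

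\begin{proof}
Inserting \eqref{eq:res} into \eqref{eq:diss} gives
\[
\iu\omega\big(\langle\epsilon E,E\rangle-\langle\mu H,H\rangle\big)+\norm{k^{1/2}\gamma_\tau H}_{\Gamma_1}^2
=\langle\epsilon f_1,E\rangle+\langle H,\mu f_2\rangle .
\]
The real part and the boundary conditions yield the first claim. The imaginary part yields the second.
\end{proof}

\section{Logarithmic stability}\label{sec:log}

Fix a bounded, connected, strongly Lipschitz domain $G\supseteq\Omega$ with $\Gamma_0\subseteq\partial G$. We take the $\Cn^1$ domain of Theorem~\ref{th:main} if there is one, and $G=\Omega$ otherwise. If $G=\Omega$, we enlarge $G$ by adding a small smooth bump to the graph that describes $\partial\Omega$ near a point of $\Gamma_1$. This preserves its regularity. Hence we may assume that there is an open ball $U$ with $\overline U\subseteq G\setminus\overline\Omega$. Note that $G\cap\partial\Omega\subseteq\Gamma_1$. We put $d=\dist(\cdot,\partial G)$.

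We need two estimates. They are proved in Appendices~\ref{app:carleman} and~\ref{app:layer}.

\begin{proposition}[Carleman estimate]\label{pr:carleman}
There are $\rho\in\Cn^\infty(G)$ with $C^{-1}d\leq\rho\leq Cd$ and $|\nabla\rho|\leq C$, and $p=p(G,U,c)\geq2$, with $p=2$ if $G$ is $\Cn^1$, such that the following holds. For every $M\geq1$ there is $C_M$, and for every $r\in(0,1]$ there is a continuous weight $\Phi>0$ on $G$, with
\[
\Phi\leq1\ \text{ on }\{\rho\leq2r\},\qquad \Phi\geq1\ \text{ on }\{\rho\geq2r\},
\]
such that
\begin{equation}\label{eq:carleman}
M\norm{\Phi v}\leq r\norm{\Phi g}+\exp(C_Mr^{-p})\norm S_{\Hs^{-1}(\R^3)}
\end{equation}
whenever $a\in\{\epsilon,\mu\}$ and $(\curl v,\Div av)=g+S$ in $\R^3$, where $S\in\Hs^{-1}(\R^3)$ and $v,g\in\Lt(\R^3)$ are supported in $\{\rho\geq r\}\setminus U$.
\end{proposition}

\begin{proposition}[Boundary layer estimate]\label{pr:layer}
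There are $s\in(0,1)$ and $C$ such that, for $a\in\{\epsilon,\mu\}$, $\ell>0$, $R\in(0,1]$ and $v\in\hat\Hs_{\partial\Omega}(\curl,\Omega)$ with $\Div av\in\Lt(\Omega)$,
\[
\norm v_{\Omega_\ell}\leq C(\ell/R)^s\big(\norm v+R\norm{\curl v}+R\norm{\Div av}+R^{1/2}\norm{\gamma_\tau v}_{\partial\Omega}\big).
\]
\end{proposition}

We keep the notation \eqref{eq:setting}. Let $\chi_0\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<r\leq1/|\omega|$ we put $\chi_r=\chi_0(\rho/r)\in\Cc(G)$. Extension by zero creates surface charges on $\Gamma_1$, which the feedback does not control directly. The next lemma shows that they are small all the same.

\begin{lemma}\label{le:charge}
There is $C$ such that for $0<\ell\leq r/C$,
\[
\norm{\chi_r\Div\epsilon\tilde E}_{\Hs^{-1}(\R^3)}+\norm{\chi_r\Div\mu\tilde H}_{\Hs^{-1}(\R^3)}
\leq Cr^{-2}\big(\ell^{-1}\D+\ell^s\norm u\big).
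\]
\end{lemma}

\begin{proof}
We treat $H$; the proof for $E$ is the same with the two fields exchanged. Let $z\in\Cc(\R^3)$ and $y=\chi_rz$. Then $\norm y_{\Hs^1}\leq Cr^{-1}\norm z_{\Hs^1}$, and we have to estimate $\int_\Omega\mu H\cdot\nabla y$. Let $y_\ell$ be the mollification of $y$ at scale $\ell$. It is supported in $\{\rho\geq r/2\}$, and
\[
\ell\norm{y_\ell}_{\Hs^2}+\ell^{-1}\norm{y-y_\ell}+\norm{\nabla(y-y_\ell)}\leq C\norm y_{\Hs^1}.
\]
By \eqref{eq:res} and \eqref{eq:green},
\[
\iu\omega\int_\Omega\mu H\cdot\nabla y_\ell=\int_\Omega\mu f_2\cdot\nabla y_\ell-\int_{\Gamma_1}\gamma_\tau E\cdot\nabla y_\ell\,\mathrm dS .
\]
Lemma~\ref{le:energy} and the trace theorem bound the right-hand side by $C\ell^{-1}\D\norm y_{\Hs^1}$.

Next let $\vartheta=\max(0,1-\dist(\cdot,\partial\Omega)/\ell)$. Since $(1-\vartheta)(y-y_\ell)\in\Hs^1_0(\Omega)$ and $\Div\mu H=0$ in $\Omega$,
\[
\Big|\int_\Omega\mu H\cdot\nabla(y-y_\ell)\Big|=\Big|\int_\Omega\mu H\cdot\nabla\big(\vartheta(y-y_\ell)\big)\Big|
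\leq C\norm{\chi_{r/4}H}_{\Omega_\ell}\norm y_{\Hs^1}.
\]
The field $\chi_{r/4}H$ vanishes near $\overline{\Gamma_0}$, so it belongs to $\hat\Hs_{\partial\Omega}(\curl,\Omega)$. Proposition~\ref{pr:layer} with $R=1$, together with \eqref{eq:res} and $|\omega|\leq1/r$, gives $\norm{\chi_{r/4}H}_{\Omega_\ell}\leq C\ell^s(r^{-1}\norm u+\D)$. Adding the two contributions proves the claim.
\end{proof}

\begin{theorem}\label{th:resolvent}
With $p$ from Proposition~\ref{pr:carleman}, we have $\norm{(\iu\omega-A)^{-1}}\leq C\exp(C|\omega|^p)$ for all $\omega\in\R$.
\end{theorem}

\begin{proof}
The resolvent is bounded for $|\omega|\leq1$, so let $|\omega|\geq1$. For $\delta\in(0,1]$, to be chosen, we put
\[
r=\delta/|\omega|,\qquad \chi=\chi_r,\qquad v=\chi\tilde E,\qquad w=\delta\chi\tilde H .
\]
Both fields are supported in $\{\rho\geq r\}\setminus U$. By \eqref{eq:ext} and \eqref{eq:res} we have $(\curl v,\Div\epsilon v)=g_1+S_1$ and $(\curl w,\Div\mu w)=g_2+S_2$, where
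\begin{align*}
g_1&=\big(-\iu\omega\chi\mu\tilde H+\nabla\chi\times\tilde E,\ \nabla\chi\cdot\epsilon\tilde E\big),&
S_1&=\chi\big(\mu\tilde f_2-\gamma_\tau E\,\mathrm dS,\ \Div\epsilon\tilde E\big),\\
g_2&=\delta\big(\iu\omega\chi\epsilon\tilde E+\nabla\chi\times\tilde H,\ \nabla\chi\cdot\mu\tilde H\big),&
S_2&=\delta\chi\big(-\epsilon\tilde f_1-\gamma_\tau H\,\mathrm dS,\ \Div\mu\tilde H\big).
\end{align*}
Let $Z=\Omega\cap\{\rho\leq2r\}$. Note that $r|\omega\chi\tilde H|=|w|$ and $r|\delta\omega\chi\tilde E|=\delta^2|v|$. Moreover $\Phi\leq1$ wherever $\nabla\chi\neq0$. Therefore
\[
r\norm{\Phi g_1}+r\norm{\Phi g_2}\leq C_0\big(\norm{\Phi v}+\norm{\Phi w}+\norm E_Z+\delta\norm H\big),
\]
with $C_0$ independent of $M$, $\delta$ and $\omega$. We apply \eqref{eq:carleman} to $v$ and $w$ with $M=C_0+1$, and add. Since $\norm E\leq\norm{\Phi v}+\norm E_Z$, this gives
\[
\norm E\leq C\norm E_Z+C\delta\norm H+\exp(C_Mr^{-p})\,\Sigma,\qquad \Sigma=\norm{S_1}_{\Hs^{-1}}+\norm{S_2}_{\Hs^{-1}}.
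\]
On $\Omega$ we have $\dist(\cdot,\partial\Omega)\leq d$, hence $Z\subseteq\Omega_{Cr}$. Proposition~\ref{pr:layer} with $R=1/|\omega|$, \eqref{eq:res} and Lemma~\ref{le:energy} show that $\norm E_Z\leq C\delta^s(\norm u+\D)$. Using Lemma~\ref{le:energy} once more, we arrive at
\[
\norm u\leq C_1\big(\delta^s\norm u+\D+\exp(C_Mr^{-p})\,\Sigma\big),
\]
with $C_1$ independent of $\delta$ and $\omega$. We fix $\delta$ such that $C_1\delta^s\leq1/2$.

By Lemmas~\ref{le:energy} and~\ref{le:charge}, $\Sigma\leq Cr^{-2}(\ell^{-1}\D+\ell^s\norm u)$. We take $\ell=\exp(-C_2r^{-p})$ with $C_2$ large, independently of $\omega$. Then the term with $\ell^s\norm u$ can be absorbed, and we obtain $\norm u\leq\exp(C|\omega|^p)\D$. Young's inequality turns this into $\norm u\leq\exp(C|\omega|^p)\norm f$, with a larger $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $u_0=(E_0,H_0)$ and $(E_{\mathrm e},H_{\mathrm e})=\Pi u_0$. Then $u_0-\Pi u_0=A^{-1}A_0u_0$, so the solution satisfies
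\[
u(t)-\Pi u_0=T(t)A^{-1}A_0u_0 .
\]
As $\norm{A_0u_0}\leq C\norm{(\curl E_0,\curl H_0)}$, the claim follows from Theorems~\ref{th:resolvent} and~\ref{th:BD}.
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

We first work on $\T^2\times\R$, where $\T=\R/2\pi\mathbb Z$, with coordinates $(x,z)$. A prime denotes $\mathrm d/\mathrm dz$. The frequency $\omega$ is large, $L=\log\omega$, and constants are absolute unless stated otherwise. We look for real solutions of
\begin{equation}\label{eq:cc}
\curl\curl E=\omega^2\epsilon E
\end{equation}
with $\epsilon$ close to the biaxial matrix
\[
\epsilon_0=\begin{bmatrix}1&1/2&0\\1/2&1&0\\0&0&1\end{bmatrix}.
\]
Fix a smooth $\chi\colon\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and fix a sufficiently large absolute constant $C_*$.

\begin{definition}
A \emph{mode} with \emph{rate} $\lambda\in(0,2\omega^2]$ is a solution of \eqref{eq:cc} with $\epsilon=\epsilon_0$ of the form $\alpha e^{-\lambda z}V(x)$, where $\alpha>0$ and $V$ is real and smooth with
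\[
C_*^{-1}\leq|V|\leq C_*,\qquad|\nabla^jV|\leq C_*\omega^{2j}\quad(j\leq3).
\]
Its \emph{amplitude} at $z$ is $\alpha e^{-\lambda z}$.

A mode $E_1$ can be \emph{joined} to a mode $E_2$ with \emph{length} $l$ and \emph{cost} $\eta$ if, for every $z_0$, there is a smooth real solution $(\epsilon,E)$ of \eqref{eq:cc} with these properties:
\begin{itemize}
\item $\epsilon-\epsilon_0$ is symmetric, is supported in $\{z_0\leq z\leq z_0+l\}$, and has $\Cn^1$ norm at most $\eta$;
\item $E=E_1$ for $z\leq z_0$;
\item for $z\geq z_0+l$, $E$ is a positive multiple of $E_2$ whose amplitude at $z_0+l$ is at most that of $E_1$ at $z_0$.
\end{itemize}
\end{definition}

When joins are concatenated, the lengths add up and the total cost is the largest single cost. Passing to a mode with a smaller rate is the classical gluing step of \cite{Pl,Mi}.

\begin{lemma}\label{le:down}
If $E_1,E_2$ are modes with rates $\lambda_1>\lambda_2$, then $E_1$ can be joined to $E_2$ with length $CL/(\lambda_1-\lambda_2)$ and cost $C\omega^{-6}$.
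\end{lemma}

\begin{proof}
Let $\zeta=(\lambda_1-\lambda_2)(z-z_0)-10L-1$. Scale $E_2$ so that the ratio of its amplitude to that of $E_1$ is $e^\zeta$, and put
\[
E=\chi(10L+1-\zeta)E_1+\chi(10L+1+\zeta)E_2,\qquad F=\omega^{-2}\curl\curl E-\epsilon_0E .
\]
The residual $F$ is supported in $\{10L\leq|\zeta|\leq10L+1\}$. There the mode that is being cut off has amplitude at most $\omega^{-10}b$, where $b$ is the amplitude of the other mode. Each derivative costs at most a factor $C\omega^2$. Hence, on this set,
\[
|E|\geq b/C,\quad|\nabla E|\leq C\omega^2b,\quad|F|\leq C\omega^{-8}b,\quad|\nabla F|\leq C\omega^{-6}b .
\]
Define
\[
\epsilon=\epsilon_0+\frac{FE^{\mathsf T}+EF^{\mathsf T}}{|E|^2}-\frac{(F\cdot E)\,EE^{\mathsf T}}{|E|^4}
\]
on this set, and $\epsilon=\epsilon_0$ elsewhere. Then $\epsilon$ is smooth and symmetric, $\epsilon E=\epsilon_0E+F$, and $\norm{\epsilon-\epsilon_0}_{\Cn^1}\leq C\omega^{-6}$. The amplitude condition holds because both amplitudes decrease and they agree at $\zeta=0$.
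\end{proof}

The next lemma goes in the opposite direction. It is the step that uses the anisotropy. We put
\[
\sigma(\tau)=(\omega\tau)^{1/3}/L .
\]

\begin{lemma}\label{le:up}
For every integer $\tau\in[10\omega,\omega^2]$ there are modes $E^\pm_\tau$ with rates $\lambda_\pm(\tau)$ such that, with $\sigma=\sigma(\tau)$:
\begin{enumerate}
\item[(i)] $\tau/2\leq\lambda_-(\tau)\leq1.03\,\tau$;
\item[(ii)] if $\hat\tau=\tau+\lfloor\sigma/10\rfloor\leq\omega^2$, then $\lambda_+(\tau)-\lambda_-(\hat\tau)\geq\sigma/5$;
\item[(iii)] $E^-_\tau$ can be joined to $E^+_\tau$ with length $1/\sigma$ and cost $CL^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\omega^{2/3}/L\leq\sigma\leq\omega/L$. All terms $o(1)$ below are uniform in $\tau$ as $\omega\to\infty$. Let
\[
\xi=\big(\tau,\lceil(\omega^2+\sigma^2)^{1/2}\rceil\big)\in\mathbb Z^2 .
\]
Then $\xi_2=\omega(1+o(1))$ and $\xi_2^2-\omega^2=\sigma^2+O(\omega)=\sigma^2(1+o(1))$. Define positive numbers $\kappa,\Lambda,\Delta,\lambda_\pm$ by
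\begin{gather*}
\kappa^2=|\xi|^2-\omega^2,\qquad\Lambda^2=\kappa^2+\tfrac12\xi_1\xi_2,\\
\Delta^2=\tfrac14(\xi_1^2-\omega^2)(\xi_2^2-\omega^2),\qquad\lambda_\pm^2=\Lambda^2\pm\Delta .
\end{gather*}
From $\tau\geq10\omega$ we get $\tau\leq\Lambda\leq1.03\,\tau$ and $0.49\,\tau\sigma\leq\Delta\leq0.51\,\tau\sigma$. Consequently
\begin{equation}\label{eq:gap}
\sigma/5\leq\pm(\lambda_\pm-\Lambda)\leq\sigma/3,
\end{equation}
which implies (i).

When $\tau$ is replaced by $\hat\tau$, the number $\sigma$ increases by $o(\sigma)$, so $\xi_2$ changes by $o(\sigma)$. The partial derivatives of $\Lambda$ with respect to $\xi_1$ and $\xi_2$ are at most $1.1$ in this range. Hence $\Lambda$ increases by at most $\sigma/8$. By \eqref{eq:gap}, $\lambda_-(\hat\tau)\leq\Lambda(\tau)\leq\lambda_+(\tau)-\sigma/5$. This is (ii).

It remains to construct the modes and the join. Let $n=(\xi_1,\xi_2,0)/|\xi|$ and $n^\perp=(-\xi_2,\xi_1,0)/|\xi|$. We take $\epsilon=\epsilon_0+\theta(z)nn^{\mathsf T}$. In the frame $(n,n^\perp,e_3)$ this matrix is
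\[
\begin{bmatrix}1+\beta+\theta&g&0\\g&1-\beta&0\\0&0&1\end{bmatrix},\qquad
\beta=\frac{\xi_1\xi_2}{|\xi|^2},\quad g=\frac{\xi_1^2-\xi_2^2}{2|\xi|^2}.
\]
For $E=\big(P(z)n+Q(z)n^\perp\big)\cos(\xi\cdot x)+R(z)e_3\sin(\xi\cdot x)$ we have
\begin{multline*}
\curl\curl E=\big((|\xi|R'-P'')n+(|\xi|^2Q-Q'')n^\perp\big)\cos(\xi\cdot x)\\
+(|\xi|^2R-|\xi|P')\,e_3\sin(\xi\cdot x).
\end{multline*}
So \eqref{eq:cc} is equivalent to $R=|\xi|P'/\kappa^2$ together with
\begin{equation}\label{eq:ode}
P''=\kappa^2\big((1+\beta+\theta)P+gQ\big),\qquad Q''=(\kappa^2+\omega^2\beta)Q-\omega^2gP .
\end{equation}
Put $m=\frac12(\kappa^2-\omega^2)\beta$, which is comparable to $\tau\omega$. Expanding both sides, one checks that
\begin{equation}\label{eq:alg}
\Lambda^2=\kappa^2+\omega^2\beta+m=\kappa^2(1+\beta)-m,\qquad\Delta^2=m^2-\kappa^2\omega^2g^2 .
\end{equation}
Now we set
\begin{gather*}
\lambda(z)=\lambda_-+(\lambda_+-\lambda_-)\chi\big(\sigma(z-z_0)\big),\qquad y=\lambda^2-\lambda'-\Lambda^2,\\
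q=\exp\Big(-\int_{z_0}^z\lambda\Big),\qquad P=(m+y)q,\qquad Q=-\omega^2gq .
\end{gather*}
Since $q''=(\Lambda^2+y)q$, the second equation in \eqref{eq:ode} holds by \eqref{eq:alg}. Again by \eqref{eq:alg}, the first equation holds if
\[
\theta=\frac{y^2-\Delta^2+y''-2\lambda y'}{\kappa^2(m+y)} .
\]
By \eqref{eq:gap}, $|y^{(j)}|\leq C\tau\sigma^{j+1}$ for $0\leq j\leq3$. In particular $|y|\leq m/2$. The denominator is therefore comparable to $\tau^3\omega$. The numerator is $O(\tau^2\sigma^2)$, and its derivative is $O(\tau^2\sigma^3)$. We conclude that
\[
|\theta|+|\theta'|\leq C\sigma^3/(\tau\omega)=CL^{-3}.
\]

For $z\leq z_0$ we have $y=-\Delta$, and for $z\geq z_0+1/\sigma$ we have $y=\Delta$. In both regions $\theta=0$ and $E=PV_\mp$, respectively, where
\[
V_\pm=\Big(n-\frac{\omega^2g}{m\pm\Delta}\,n^\perp\Big)\cos(\xi\cdot x)-\frac{|\xi|\lambda_\pm}{\kappa^2}\,e_3\sin(\xi\cdot x).
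\]
The coefficient of $n^\perp$ is bounded, $|\xi|\lambda_\pm/\kappa^2$ is comparable to $1$, and $|\xi|\leq2\omega^2$. Thus $E^\pm_\tau=e^{-\lambda_\pm z}V_\pm$ are modes. Finally $P'/P=-\lambda+O(\sigma^2/\omega)<0$, which gives the amplitude condition.
\end{proof}

To start the construction we need a guided wave. Fix a smooth even function $\mu_0(z)$ with $1\leq\mu_0\leq200$, $\mu_0(0)=200$, and $\mu_0=1$ for $|z|\geq1$.

\begin{proposition}\label{pr:quasi}
Let $1<z_0<z_1\leq2$ and $\eta>0$. For arbitrarily large $\omega$ there are a smooth real symmetric matrix function $B$, supported in $\{z_0\leq|z|\leq z_1\}$ and with $\norm B_{\Cn^1}\leq\eta$, and a smooth real field $E\neq0$, supported in $\{|z|\leq z_1\}$, such that
\[
\norm{\curl\mu_0^{-1}\curl E-\omega^2(\epsilon_0+B)E}\leq\exp(-2\omega^2L^{-11})\norm E .
\]
\end{proposition}

\begin{proof}
For a large integer $j$ let $\xi=(j,j)$ and $n=(1,1,0)/\sqrt2$. Define $\omega>0$ by
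\[
\omega^2=\inf_{0\neq W\in\Hs^1(\R)}\frac{\int(\frac23W'^2+|\xi|^2W^2)}{\int\mu_0W^2}.
\]
Test functions supported near $0$ show that $|\xi|^2/\omega^2\to200$ as $j\to\infty$. In particular $\omega^2<|\xi|^2$, so the infimum is attained by a positive even function $W$. It solves $-\frac23W''+|\xi|^2W=\omega^2\mu_0W$. Let
\[
E_{\mathrm g}=-\tfrac23W'\cos(\xi\cdot x)\,n-|\xi|W\sin(\xi\cdot x)\,e_3 .
\]
Then $\curl E_{\mathrm g}=\omega^2\mu_0W\cos(\xi\cdot x)\,n^\perp$. As $\epsilon_0n=\frac32n$, it follows that
\[
\curl\mu_0^{-1}\curl E_{\mathrm g}=\omega^2\epsilon_0E_{\mathrm g}.
\]
For $z\geq1$, $E_{\mathrm g}$ coincides with a mode of rate $\lambda_0=(\frac32(|\xi|^2-\omega^2))^{1/2}\in[17\omega,18\omega]$. We normalize its amplitude at $z=1$ to be $1$.

Let $\tau_*=\omega^2L^{-10}$ and $\tau_1=\lceil10\omega\rceil$. Define $\tau_{i+1}=\tau_i+\lfloor\sigma(\tau_i)/10\rfloor$, and stop at the first $N$ with $\tau_N\geq\tau_*$. Then $\tau_N\leq2\tau_*$. Starting at $z_0$, we join
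\[
E_{\mathrm g}\to E^-_{\tau_1}\to E^+_{\tau_1}\to E^-_{\tau_2}\to E^+_{\tau_2}\to\dots\to E^-_{\tau_N},
\]
using Lemmas~\ref{le:down} and~\ref{le:up} in turn. The first join is possible because $\lambda_-(\tau_1)\leq11\omega$. The total cost is at most $CL^{-3}$. The total length is at most
\[
\frac{CL}\omega+\sum_{i<N}\frac{CL}{\sigma(\tau_i)}
\leq\frac{CL}\omega+CL\int_0^{2\tau_*}\frac{\mathrm d\tau}{\sigma(\tau)^2}
\leq\frac{CL}\omega+CL^3\Big(\frac{\tau_*}{\omega^2}\Big)^{1/3}\leq CL^{-1/3}.
\]

Let $l=z_1-z_0$. For large $j$ the cost is below $\eta$, and the chain ends before $z_0+l/2$. From there on the solution is a mode with rate at least $\tau_*/2$ and amplitude at most $1$. We cut it off smoothly in $[z_1-l/4,z_1]$. This creates a residual of size at most $C(l)\,\omega^2\exp(-l\tau_*/8)$.

Let $J=\operatorname{diag}(1,1,-1)$. The guided wave satisfies $E_{\mathrm g}(x,-z)=-JE_{\mathrm g}(x,z)$. We extend the construction to $z<0$ by this rule and by $B(x,-z)=JB(x,z)J$, which is a symmetry of the equation. Since $E=E_{\mathrm g}$ for $1\leq z\leq z_0$, we have $\norm E\geq\omega^{-1/2}/C$. The claimed bound follows for large $j$.
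\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Put $\omega_0=1$. For $n=1,2,\dots$ we apply Proposition~\ref{pr:quasi} with
\[
z_0=1+2^{-n},\qquad z_1=1+2^{1-n},\qquad\eta=2^{-n}\exp(-\omega_{n-1}^2).
\]
This gives $\omega_n\geq2\omega_{n-1}$, $B_n$ and $E_n$. We write $L_n=\log\omega_n$. The matrix function $\hat\epsilon=\epsilon_0+\sum_nB_n$ is $\Cn^1$ and uniformly positive definite. For $i<n$ we have $B_iE_n=0$, while $\sum_{i>n}|B_i|\leq\exp(-\omega_n^2)$. Hence, for large $n$,
\begin{equation}\label{eq:quasi}
\norm{\curl\mu_0^{-1}\curl E_n-\omega_n^2\hat\epsilon E_n}\leq2\exp(-2\omega_n^2L_n^{-11})\norm{E_n}.
\end{equation}

Let $\Psi$ be a smooth orientation-preserving embedding of $\T^2\times[-3,3]$ into $\Omega$, for instance onto a thin shell around a small torus. On the image of $\{|z|\leq2\}$ we define
\[
\epsilon\circ\Psi=\frac{D\Psi\,\hat\epsilon\,D\Psi^{\mathsf T}}{\det D\Psi},\qquad
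\mu\circ\Psi=\frac{\mu_0\,D\Psi\,D\Psi^{\mathsf T}}{\det D\Psi}.
\]
In the rest of the shell we pass from these expressions to the identity by a smooth convex combination, and outside the shell we put $\epsilon=\mu=1$. We transport $E_n$ to $\Omega$ as a one-form and keep its name. Maxwell's equations are invariant under this change of variables. So \eqref{eq:quasi} holds in $\Omega$ with $\epsilon,\mu$ in place of $\hat\epsilon,\mu_0$, up to a fixed constant factor.

Let $u_n$ be the multiple of $(E_n,\iu\omega_n^{-1}\mu^{-1}\curl E_n)$ with $\norm{u_n}_X=1$. It is smooth and compactly supported, so it lies in $\dom A_0$. For large $n$,
\[
\norm{(\iu\omega_n-A_0)u_n}_X\leq\eta_n:=\exp(-\omega_n^2L_n^{-11}).
\]
Applying $\Pi$ gives $\norm{\Pi u_n}_X\leq\eta_n/\omega_n$. Thus $v_n=u_n-\Pi u_n\in\dom A$ satisfies $\frac12\leq\norm{v_n}_X\leq1$ and $\norm{(\iu\omega_n-A)v_n}_X\leq\eta_n$. By Duhamel's formula, $\norm{T(t)v_n-e^{\iu\omega_nt}v_n}_X\leq t\eta_n$. At the time $t_n=1/(4\eta_n)$ we obtain
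\[
\norm{T(t_n)A^{-1}}\geq\frac{\norm{T(t_n)v_n}_X}{\norm{Av_n}_X}\geq\frac1{8\omega_n}.
\]
Since $\log t_n\sim\omega_n^2L_n^{-11}$ and $\log\log t_n\sim2L_n$, it follows that
\[
(\log t_n)^{1/2}(\log\log t_n)^6\,\norm{T(t_n)A^{-1}}\to\infty .
\]
The uniform boundedness principle now provides the initial value in $\dom A$.
\end{proof}

\section{Conclusion}

The semi-uniform decay found in \cite{SW} is always at least logarithmic. On $\Cn^1$ domains the best exponent for Lipschitz media is $1/2$, half of that for the wave equation. We leave open whether $p=2$ is admissible on every Lipschitz domain, whether the factor $(\log\log t)^6$ in Theorem~\ref{th:sharp} can be removed, and whether smooth anisotropic media allow a larger exponent.

\appendix

\section{Quantitative unique continuation}\label{app:carleman}

We prove Proposition~\ref{pr:carleman}. The weight is built from a regularized distance (compare \cite{Li}), whose critical points are moved into $U$ as in \cite{FI}. The reduction to scalar equations is that of \cite{NW}, and the passage to sources in divergence form by duality follows \cite{IY}. Let $U'$ be the ball concentric with $U$ of half the radius.

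\begin{lemma}\label{le:rho}
There is $\rho\in\Cn^\infty(G)$ with $C^{-1}d\leq\rho\leq Cd$ and $|\nabla\rho|+\rho|\nabla^2\rho|\leq C$ on $G$, and with $|\nabla\rho|\geq C^{-1}$ on $G\setminus U'$. If $G$ is $\Cn^1$, then $\rho|\nabla^2\rho|\to0$ uniformly as $d\to0$.
\end{lemma}

\begin{proof}
Take a Whitney partition of unity $(\theta_i)$ on $G$, subordinate to balls $B(x_i,r_i)$ with $r_i=d(x_i)/10$ and bounded overlap, such that $|\nabla^j\theta_i|\leq C_jr_i^{-j}$. For a small $\kappa>0$ let $d_i$ be the radial mollification of $d$ at scale $\kappa r_i$, and put $\rho_0=\sum\theta_id_i$. Then $|\rho_0-d|\leq\kappa d$ and
\[
\nabla\rho_0=\sum\theta_i\nabla d_i+\sum(d_i-d)\nabla\theta_i=\sum\theta_i\nabla d_i+O(\kappa).
\]
Near each boundary point, the cone property gives a unit vector $e$ and $c_1>0$ with $e\cdot\nabla d\geq c_1$ almost everywhere. By compactness of $\partial G$ we can fix $\kappa$ so that $|\nabla\rho_0|\geq C^{-1}$ near $\partial G$.

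The linear operation that takes $d$ to $\rho_0$ reproduces affine functions. Hence, for every affine function $l$,
\[
|\nabla^2\rho_0(x)|\leq Cd(x)^{-2}\sup_{B(x,d(x)/2)}|d-l| .
\]
The choice $l=0$ gives $\rho_0|\nabla^2\rho_0|\leq C$. If $G$ is $\Cn^1$, then at almost every $y$ the vector $\nabla d(y)$ is the inner normal at a nearest boundary point. So the oscillation of $\nabla d$ on $B(x,d(x)/2)$ tends to zero with $d(x)$, and the supremum is $o(d(x))$ for a suitable $l$.

Finally, a small compactly supported perturbation turns $\rho_0$ into a Morse function, which has finitely many critical points. Since $G$ is connected, a compactly supported diffeomorphism of $G$ moves them into $U'$. The resulting function is $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:carleman}]
\emph{Step 1: the weight.} Let $\varkappa=1+\norm{\nabla\epsilon}_\infty+\norm{\nabla\mu}_\infty+|\nabla^2\rho|$. Let $K\geq1$ be a constant, to be fixed in Step~2 in terms of $c$ and $\rho$ only. By Lemma~\ref{le:rho} there are $p\geq2$ and $\lambda>0$ with
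\[
K\varkappa\leq(p-1)/\rho+\lambda\qquad\text{on }G .
\]
Here $p$ depends only on $K$ and $\rho$, and we can take $p=2$ if $G$ is $\Cn^1$. For $\tau\geq1$ define
\[
h(t)=\tau r^{-p}\int_0^t\varsigma^{p-1}e^{\lambda\varsigma}\,\mathrm d\varsigma,\qquad O=\{\rho>r/2\}\setminus\overline{U'}.
\]
From now on $h,h',h'',h'''$ are evaluated at $\rho(x)$. On $O$ we have
\[
h''=\big((p-1)/\rho+\lambda\big)h',\qquad h''/h'+|h'''|/h''\leq C(p,\lambda)/\rho,\qquad \rho h'\geq2^{-p}\tau .
\]
So for all $\tau\geq\tau_0$, with $\tau_0$ independent of $r$, the following inequalities hold on $O$:
\begin{equation}\label{eq:weight}
\begin{gathered}
K\varkappa h'\leq h'',\qquad Kh''\leq h'^2,\qquad K|h'''|\leq h'h'',\\
h'\geq r^{-1},\qquad h''\geq2^{-p}\tau r^{-2}.
\end{gathered}
\end{equation}
The last one uses $p\geq2$. We put $\Phi_0=h'e^h$. Constants $C$ below are independent of $\tau$ and $r$.

\emph{Step 2: a scalar estimate.} Let $P=\Div(a\nabla\,\cdot\,)$. We claim that for real $\phi\in\Cc(O)$,
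\begin{equation}\label{eq:scalar}
\norm{\sqrt{h''}\,\Phi_0\phi}\leq C\norm{e^hP\phi}.
\end{equation}
In this step the constants depend only on $c$ and $\rho$. Put $w=e^h\phi$, $q=a\nabla\rho\cdot\nabla\rho$, $b=h'a\nabla\rho$, $\beta=2h''q$, and
\[
I_1=Pw+h'^2qw,\qquad I_2=-2b\cdot\nabla w-\beta w .
\]
Then $I_1+I_2=e^hP\phi+(\Div b-\beta)w$. The functions $b$, $q$ and $\beta$ are Lipschitz on $O$, and integration by parts gives
\begin{align*}
-2\int Pw\;b\cdot\nabla w&=\int\big(2a_{ij}\,\partial_ib_l\,\partial_jw\,\partial_lw-\partial_l(b_la_{ij})\,\partial_iw\,\partial_jw\big)\\
&=\int\big(2h''(a\nabla\rho\cdot\nabla w)^2-h''q\,a\nabla w\cdot\nabla w+O(\varkappa h')|\nabla w|^2\big),\\
-2\int h'^2qw\;b\cdot\nabla w&=\int\big(3h''h'^2q^2+O(\varkappa h'^3)\big)w^2,\\
-\int\beta wI_1&=\int\big(2h''q\,a\nabla w\cdot\nabla w-2h''h'^2q^2w^2+w\,a\nabla\beta\cdot\nabla w\big).
\end{align*}
By \eqref{eq:weight}, $|\nabla\beta|\leq C(|h'''|+\varkappa h'')\leq Ch'h''/K$ and $|\Div b-\beta|^2\leq Ch''^2\leq Ch''h'^2/K$. We add the three identities and use $q\geq C^{-1}$ and $2I_1I_2\leq(I_1+I_2)^2$. This yields
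\[
\Big(\frac1C-\frac CK\Big)\int h''\big(|\nabla w|^2+h'^2w^2\big)\leq\norm{e^hP\phi}^2 .
\]
Fixing $K$ large proves \eqref{eq:scalar}.

\emph{Step 3: a dual problem.} Since $M$ is arbitrary, we may assume that $v$, $g$ and $S$ are real. Let $N=\norm{\sqrt{h''}\,\Phi_0v}$. Fix $j\in\{1,2,3\}$ and put $F=h''\Phi_0^2v_j$. By \eqref{eq:scalar},
\[
\Big|\int F\phi\Big|\leq CN\norm{e^hP\phi}\qquad\text{for all }\phi\in\Cc(O).
\]
The Riesz representation theorem gives $z\in\Lt(O)$ with $\norm{e^{-h}z}\leq CN$ and $\int zP\phi=\int F\phi$ for all such $\phi$.

This $z$ lies in $\Hs^2_{\mathrm{loc}}(O)$. Indeed, $(1-P)(\eta z)\in\Hs^{-1}(\R^3)$ for $\eta\in\Cc(O)$. As $a$ is Lipschitz, $1-P$ maps $\Hs^2(\R^3)$ onto $\Lt(\R^3)$, and so it is injective on $\Lt(\R^3)$. Hence $\eta z$ is the Lax--Milgram solution and belongs to $\Hs^1$. Interior regularity now applies.

Choose $\eta\in\Cc(O)$ with $0\leq\eta\leq1$ and $\eta=1$ near $\{\rho\geq r\}\setminus U$, such that $|\nabla^i\eta|\leq Cr^{-i}$ for $i=1,2$ and $\dist(\operatorname{supp}\eta,\partial O)\geq r/C$. Let $\psi=\eta/\Phi_0$. By \eqref{eq:weight} we have $|\nabla\psi|\leq Ce^{-h}$ and $\psi^2|F|\leq\sqrt{h''}\,\Phi_0|v|\,e^{-h}$. Testing $Pz=F$ with $\psi^2z$ gives
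\begin{equation}\label{eq:cacc}
\norm{\psi\nabla z}^2\leq C\norm{z\nabla\psi}^2+C\int\psi^2|F||z|\leq CN^2 .
\end{equation}
Since $h,h',h''\leq C\tau r^{-p}$ on $O$, the interior $\Hs^2$ estimate shows that $Z=\eta z$ satisfies
\begin{equation}\label{eq:H2}
\norm Z_{\Hs^2(\R^3)}\leq C\big(r^{-2}\norm z+\norm F\big)\leq\exp(C_\tau r^{-p})N .
\end{equation}

\emph{Step 4: the system.} From $\curl(e_j\times Y)=e_j\Div Y-\partial_jY$ with $Y=a\nabla Z$ we get
\[
v_jPZ=v\cdot\curl(e_j\times a\nabla Z)+av\cdot\nabla\partial_jZ+v\cdot(\partial_ja)\nabla Z .
\]
We integrate this identity over $\R^3$. The left-hand side becomes $\norm{\sqrt{h''}\,\Phi_0v_j}^2$. The first two terms on the right become the pairings of $\curl v$ with $e_j\times a\nabla Z$ and of $\Div av$ with $-\partial_jZ$. We estimate the contributions of $g$ and of the third term by \eqref{eq:cacc}, and that of $S$ by \eqref{eq:H2}. Summing over $j$ and dividing by $N$, we find
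\[
2^{-p/2}\tau^{1/2}r^{-1}\norm{\Phi_0v}\leq N\leq C\norm{\Phi_0g}+C\norm{\Phi_0v}+\exp(C_\tau r^{-p})\norm S_{\Hs^{-1}}.
\]
Choosing $\tau$ large in terms of $M$ gives \eqref{eq:carleman} with $\Phi_0$ in place of $\Phi$. The function $h'(t)e^{h(t)}$ is increasing, and its value at $t=2r$ is at least $1$. Dividing $\Phi_0$ by this value gives $\Phi$.
\end{proof}

\section{Boundary layers}\label{app:layer}

Proposition~\ref{pr:layer} is a scale-invariant relative of the fractional regularity theorems in \cite{Co,Jo}. We give a direct proof based on Hardy's inequality.

\begin{proof}[Proof of Proposition~\ref{pr:layer}]
By a partition of unity and a rotation, it suffices to treat fields with bounded support on a domain $D=\{x_3>\varphi(x')\}$, with $\varphi$ globally Lipschitz. The distance to $\partial D$ is comparable to $|t|$, where $t=x_3-\varphi(x')$. We will use only the Lipschitz constant of $\varphi$ and the bounds $c^{-1}\leq a\leq c$. Both are invariant under dilations, so we may assume $R=1$. It is then enough to show, for $\ell\leq1$, that
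\[
\norm v_{\{0<t<\ell\}}\leq C\ell^sN,\qquad N=\norm v+\norm{\curl v}+\norm{\Div av}+\norm{\gamma_\tau v}_{\partial D}.
\]
For $0<s\leq1/8$ put $m=\min(1,\max(|t|,\ell))^{-s}$. Then $|\nabla m|\leq Csm/|t|$. All constants below are independent of $s$ and $\ell$.

The embedding $\Hs^{3/4}(\R)\subseteq\mathrm L^\infty(\R)$ in the variable $x_3$ gives $\norm\phi_{\partial D}\leq C\norm\phi_{\Hs^{3/4}(\R^3)}$. By \eqref{eq:ext}, therefore, $\norm{\curl\tilde v}_{\Hs^{-3/4}}\leq CN$. We write $\tilde v=\nabla\psi+w$ with
\[
\psi=-(1-\Delta)^{-1}\Div\tilde v,\qquad w=(1-\Delta)^{-1}(\tilde v+\curl\curl\tilde v).
\]
Then $\norm\psi_{\Hs^1}+\norm w_{\Hs^{1/4}}\leq CN$. H\"older's inequality and the embedding $\Hs^{1/4}(\R)\subseteq\mathrm L^4(\R)$ in $x_3$ give $\norm{mw}\leq CN$.

On $D$ define the reflection $\psi_*(x)=\psi(x',2\varphi(x')-x_3)$. Since $\nabla\psi=-w$ outside $D$, we have $\norm{m\nabla\psi_*}_D\leq CN$. Thus, on $D$,
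\[
v=\nabla\psi_0+W,\qquad\psi_0=\psi-\psi_*\in\Hs^1_0(D),\qquad\norm{\psi_0}+\norm{mW}\leq CN .
\]
Let $Y=\norm{m\nabla\psi_0}$, which is finite because $m$ is bounded. As $m$ is non-increasing in $t>0$, the one-dimensional Hardy inequality gives $\norm{m\psi_0/t}\leq2Y$. Hence
\[
\norm{\psi_0\nabla m}\leq CsY,\qquad\norm{m^2\psi_0}\leq2Y+CN .
\]
We insert these bounds into the identity
\[
\int_Da(\nabla\psi_0+W)\cdot\nabla(m^2\overline{\psi_0})=-\int_D\Div(av)\,m^2\overline{\psi_0}
\]
and obtain $c^{-1}Y^2\leq CsY^2+CNY+CN^2$. For small $s$ this yields $Y\leq CN$, and so $\norm{mv}\leq CN$. Since $m=\ell^{-s}$ on $\{0<t<\ell\}$, the proof is complete.
\end{proof}

\end{document}
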